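\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbL}{\mathbb L}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bD}{\mathbf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{A countably compact logic with interpolation, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
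\subjclass[2020]{Primary: 03C95; Secondary: 03C40, 03C80, 03C20}
\keywords{soft model theory, interpolation, countable compactness, cardinality
quantifiers, iterated ultrapowers, strong limit cardinals}

\begin{abstract}
Let $\kappa$ be a fixed point of the beth function of cofinality $\aleph_0$,
for example the first one. We prove in ZFC that the logic with the quantifier
``there are at least $\kappa$ many'' has a countably compact extension with
Craig interpolation. Hodges and Shelah obtained such an extension, for
another $\kappa$, from two strongly compact cardinals.

Logics are taken in the sense of Lindstr\"om's theorems. Ours is closed under
Boolean operations, relativization and interpretations; we leave open whether
constants can be quantified out. Its sentences describe an $\omega$-step tower
of iterated ultrapowers of the model, taken by increasingly complete generic
ultrafilters.
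\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

(0A) Background and results

(0B) Preliminaries
\medskip

\noindent\S1\quad Patterns
\begin{quote}
[We study the orders along which ultrapowers will be iterated, and prove that
extensions of a composite pattern factor, with a uniform bound.]
\end{quote}

\noindent\S2\quad Absorbing systems
\begin{quote}
[We axiomatize the systems of models whose theory is not changed by a further
iteration.]
\end{quote}

\noindent\S3\quad The logic and its models
\begin{quote}
[We define the logic, show that it contains the cardinality quantifier, and
turn each countable absorbing system into a model.]
\end{quote}

\noindent\S4\quad Compactness and interpolation
\begin{quote}
[Both follow from one joint consistency theorem.]
\end{quote}

\section{Introduction}

\subsection*{(0A) Background and results}

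Write $Q_\kappa$ for the quantifier ``there are at least $\kappa$ many''. The
logic $\bbL(Q_{\aleph_1})$ is countably compact, and
$\bbL_{\omega_1,\omega}$ has interpolation. How to go beyond first order logic
and keep both properties is one of the oldest problems of soft model theory;
see \cite{BF85} and the recent survey \cite{Va25}. The standard test question is:
\begin{enumerate}
\item[$\boxplus_\kappa$] Is there a countably compact logic which extends
$\bbL(Q_\kappa)$ and has interpolation?
\end{enumerate}
Feferman asked this for $\kappa=\aleph_1$. Hodges and Shelah \cite{HS91} record
that it was open for every uncountable $\kappa$. They answer it positively when
$\kappa$ is strongly compact and there is another strongly compact cardinal
above it. We know of no positive answer in ZFC, for any $\kappa$.

The nearest ZFC results give one of the two properties. Keisler \cite{Ke68}
proved that $\bbL(Q_\kappa)$ is countably compact for singular strong limit
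$\kappa$. Shelah \cite{Sh85} found a compact logic with Beth's property but
without interpolation, and showed that the cofinality quantifier has
interpolants in stationary logic. His logic $\bbL^1_\kappa$ from \cite{Sh12}
has interpolation, but contains $\bbL_{\omega_1,\omega}$ and so is not
countably compact.

We answer $\boxplus_\kappa$ without large cardinals for a proper class of
$\kappa$.

\begin{theorem}\label{main}
Assume $\kappa=\beth_\kappa$ and $\cf(\kappa)=\aleph_0$. There is a logic
$\bbL^\dagger_\kappa$ such that:
\begin{enumerate}
\item[(a)] it extends $\bbL(Q_\kappa)$, each sentence involves finitely many
symbols, and a countable vocabulary has countably many sentences;
\item[(b)] it is closed under Boolean operations and under interpretations
given by formulas of $\bbL(Q_\kappa)$;
\item[(c)] a countable set of sentences, every finite subset of which has a
model, has a model of cardinality $\le\kappa$;
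\item[(d)] it has Craig interpolation.
\end{enumerate}
\end{theorem}

One limitation must be stated. We use the notion of logic of Lindstr\"om's
theorems \cite{Li69}. By clause (b), $\bbL^\dagger_\kappa$ is regular in the
sense of \cite[Ch.~XIII]{EFT94}. The notion of regularity in
\cite[Ch.~II]{BF85} asks for more: one must be able to quantify out a constant,
and to substitute arbitrary formulas of the logic for predicates. We do not
prove these two closure properties. So for that stricter notion the ZFC problem
is not settled here.

The idea of reaching interpolation through iterated ultrapowers is in Shelah \cite{Sh18}. There $\theta$ is a compact
cardinal, and one takes $\omega$ successive ultrapowers by $\theta$-complete
ultrafilters on rapidly growing sets. Each element is dealt with after a finite
delay, and completeness makes the delay constant. The resulting towers
characterize $\bbL^1_\theta$-equivalence. They also yield special models in
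strong limit cardinals of cofinality $\aleph_0$, and through these,
interpolation.

We use a similar tower to \emph{define} a
logic. Generic ultrafilters, supplied by the Erd\H{o}s--Rado theorem, replace
the compact cardinal. A theory of towers is easy to amalgamate and to stretch to
a model. The difficulty is that the stretched model has a tower of its own,
which must satisfy the theory we started from. This is the purpose of
\S\S1--2, and the main new step is Theorem \ref{factor}.

Several other ingredients are classical. Models built functorially over linear
orders are due to Ehrenfeucht and Mostowski \cite{EM56}, and iteration of
ultrapowers along linear orders to Gaifman \cite{Ga74}. The use of $\omega$
blocks of indiscernibles is from \cite{Ke68}. Our patterns are graded relatives
of Girard's dilators \cite{Gi81}, with no well-foundedness demand. Claim
\ref{lex} is a version of the known canonical ordering theorem, see
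\cite{FG93}. The argument of \S4 follows Henkin's proof of interpolation.

\begin{question}\label{open}
1) If $\varphi(c)$ is a sentence of $\bbL^\dagger_\kappa$, is
$\exists x\,\varphi(x)$ expressible in $\bbL^\dagger_\kappa$?

\noindent 2) Does Theorem \ref{main} hold for $\kappa=\beth_\omega$?
\end{question}

\subsection*{(0B) Preliminaries}

\begin{hypothesis}\label{hyp}
$\kappa=\beth_\kappa$ has cofinality $\aleph_0$. We fix an increasing sequence
$\langle\lambda_n:n<\omega\rangle$ of strong limit cardinals with limit
$\kappa$, such that $\cf(\lambda_0)>\aleph_0$ and
$\cf(\lambda_{n+1})>2^{\lambda_n}$.
\end{hypothesis}

Such a sequence exists, because $\beth_{(2^\mu)^+}<\kappa$ for every
$\mu<\kappa$.

\begin{definition}
1) A \emph{logic} assigns to each vocabulary a set of sentences, increasing with
the vocabulary, and a satisfaction relation which respects isomorphisms,
reducts and renaming of symbols.

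\noindent 2) It is \emph{regular in the sense of} \cite{EFT94} when it is closed
under Boolean operations, relativization to a predicate, and replacement of
function symbols and constants by their graphs.

\noindent 3) It has \emph{interpolation} when, whenever $\varphi_\ell$ is a
$\tau_\ell$-sentence for $\ell=1,2$ and $\varphi_1\models\varphi_2$, some
$(\tau_1\cap\tau_2)$-sentence $\chi$ satisfies
$\varphi_1\models\chi\models\varphi_2$.
\end{definition}

\begin{fact}\label{facts}
1) (Erd\H{o}s--Rado \cite{ER56}) For infinite $\nu$ and finite $k$ we have
$\beth_k(\nu)^+\to(\nu^+)^{k+1}_\nu$.

\noindent 2) For infinite $\mu$ there is a $\mu^+$-saturated dense linear order
$J$ without endpoints, of cardinality $2^\mu$. If $A\subseteq B$ are linear
orders and $|B|\le\mu$, then every embedding of $A$ into $J$ extends to $B$.

\noindent 3) (Mostowski \cite{Mo39}) For finite $s,t\subseteq\bbQ$, the
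pointwise stabilizers of $s$ and of $t$ in $\Aut(\bbQ,<)$ generate that of
$s\cap t$.
\end{fact}

\section{Patterns}

\begin{notation}
1) A \emph{graded order} is a sequence $L=\langle L_n:n<\omega\rangle$ of
disjoint, possibly empty, linear orders. We identify it with their union. The
members of $L_n$ have \emph{grade} $n$. Embeddings preserve grade and order.

\noindent 2) A \emph{shape} $\bar k$ is a finite graded order, taken up to
isomorphism; $\bar0$ is the empty shape. $[L]^{\bar k}$ is the set of subsets of
$L$ isomorphic to $\bar k$. We view them as tuples $\bar x$ indexed by $\bar k$.

\noindent 3) $\Omega$ is the graded order in which each $\Omega_n$ is a copy of
$\bbQ$, and $G=\Aut(\Omega)$. When convenient we identify a shape with a copy of
it in $\Omega$.

\noindent 4) For finite $s\subseteq\Omega$ let $G_s$ be its pointwise
stabilizer. We say that $s$ \emph{supports} an object if $G_s$ fixes it. By
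\ref{facts}(3), an object $x$ with a finite support has a least one,
$\supp(x)$. Its stabilizer is then $G_{\supp(x)}$.
\end{notation}

\begin{definition}
1) A \emph{pattern} is a graded order $P$ on which $G$ acts by automorphisms, so
that each $x\in P_n$ has a finite support consisting of points of grade $\le n$.
Embeddings of patterns must commute with the action.

\noindent 2) $P$ is \emph{of finite type} if it has finitely many orbits. The
\emph{grades of $P$} are the grades of its members and of the points in their
least supports.

\noindent 3) A pattern $R$ is \emph{rich} when, for all patterns
$P\subseteq P'$ of finite type, every embedding of $P$ into $R$ extends to $P'$.
The empty pattern is allowed as $P$.
\end{definition}

Let $t$ be an orbit of $P$. The least supports of its members have one shape
$\bar k_t$. Each $\bar x\in[\Omega]^{\bar k_t}$ is the least support of exactly
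one member, which we call $t(\bar x)$. The order between $t(\bar x)$ and
$t'(\bar x')$ depends only on $t,t'$ and the order type of $(\bar x,\bar x')$.
Call these data the \emph{rules} of $P$.

\begin{definition}
1) For a graded order $L$, let $P(L)$ be the graded order of all expressions
$t(\bar x)$ with $\bar x\in[L]^{\bar k_t}$, ordered by the rules of $P$.

\noindent 2) For patterns $Q,P$, let $Q\circ P$ be $Q(P)$ with the induced
action of $G$.
\end{definition}

Thus $P(\Omega)=P$, and $P(s)=\{x\in P:\supp(x)\subseteq s\}$ for finite
$s\subseteq\Omega$. The order $P(L)$ is functorial in $P$ and in $L$, and
commutes with directed unions in each. Also $Q\circ P$ is a pattern, of finite
type if $Q$ and $P$ are, and $(Q\circ P)(L)=Q(P(L))$.

\begin{claim}\label{rich}
1) Patterns of finite type have amalgamation.

\noindent 2) There is a countable rich pattern.
\end{claim}

\begin{proof}
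1) Let $P=P_1\cap P_2$, and let $x_\ell\in P_\ell\setminus P$ have the same
grade. Put $x_2<x_1$ if $x_2<x<x_1$ for some $x\in P$, and otherwise put
$x_1<x_2$. This makes $P_1\cup P_2$ a pattern.

\noindent 2) A pattern of finite type is given by finitely many rules. An
embedding of it is determined by the images of finitely many elements. So a
chain of $\omega$ amalgamations meets all demands.
\end{proof}

From now on $\Delta$ is a fixed countable rich pattern.

\begin{claim}\label{lex}
Every orbit $t$ of a pattern is ordered lexicographically. That is, the
coordinates of $\bar k_t$ have a linear ordering, the \emph{priority}, and each
coordinate has a \emph{forward} direction, with the following property. We have
$t(\bar x)<t(\bar x')$ iff the first coordinate which changes in passing from
$\bar x$ to $\bar x'$ moves forward.
\end{claim}

\begin{proof}
First let the coordinates range over pairwise disjoint intervals. The order
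between two such tuples depends only on which coordinates increase, decrease or
stay fixed. It does not depend on the intervals.

Define the forward direction of $i$ so that moving $i$ alone forward increases
$t$. Say that $i$ precedes $j$ if moving $i$ forward and $j$ backward increases
$t$. By reversing the move, exactly one of two coordinates precedes the other.
Suppose that $i$ precedes $j$ and $j$ precedes $l$. Move $i$ forward and $j$
backward, and then return $j$ while moving $l$ backward. This shows that $i$
precedes $l$. So we have a linear ordering.

Now let $i$ be the first coordinate which changes, and let it move forward.
Divide its move into steps, and in each step change at most one other
coordinate. Each step increases $t$, as required.

For general $\bar x\ne\bar x'$, cut the straight segment from $\bar x$ to
$\bar x'$ into short pieces with rational endpoints. Each piece is of the kind
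just treated, and all pieces move the same coordinates in the same directions.
\end{proof}

\begin{definition}\label{plus}
Let $P$ be of finite type and let $\bar k$ be a shape.

\noindent 1) To form $\cl_{\bar k}(P)$, consider each non-empty $P_n$ and each
initial segment $C$ of $P_n$ which has a finite support embeddable in $\bar k$.
We allow $C=\emptyset$ and $C=P_n$. Add a new point above $C$ and below
$P_n\setminus C$. The new points are ordered by inclusion of the segments.

\noindent 2) To form $P^{+\bar k}$, put a copy of $\Omega_n$ on top of the
$n$-th order of $\cl_{\bar k}(P)$, for each grade $n$ occurring in $\bar k$.
\end{definition}

The least support of an initial segment of $P_n$ lies in grades $\le n$, since
the higher grades do not act on $P_n$. For finite $s$ there are finitely many
$G_s$-orbits in $P$, hence finitely many $G_s$-invariant initial segments of
each $P_n$. So both objects are patterns of finite type. Their grades are among
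those of $P$ and $\bar k$, and the constructions commute with increasing
renumberings of the grades.

The point of the next theorem is that $P^{+\bar k}$ does not depend on $Q$ or
$Z$.

\begin{theorem}\label{factor}
Assume:
\begin{enumerate}
\item[(a)] $P,Q,Z$ are patterns of finite type and $Q\circ P\subseteq Z$;
\item[(b)] the least support of each $z\in Z\setminus(Q\circ P)$ embeds in
$\bar k$.
\end{enumerate}
Then for some $Q'\supseteq Q$ of finite type, $Z$ embeds into
$Q'\circ P^{+\bar k}$ by a map which is the identity on $Q\circ P$.
\end{theorem}

\begin{proof}
Let $\bar P=\cl_{\bar k}(P)$, let $\bar\ell$ be the shape of $\bar P(\bar k)$,
and let $\bar Q=\cl_{\bar\ell}(Q)$. If $Q_n=\emptyset\ne Z_n$, give $\bar Q_n$
a single $G$-fixed point. The main step is:
\begin{enumerate}
\item[$(*)$] Suppose that $s\subseteq\Omega$ embeds in $\bar k$, that
$Z_n\neq\emptyset$, and that $C$ is a $G_s$-invariant initial segment of
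$(Q\circ P)_n$. Then some member of $\bar Q(\bar P(s))$ of grade $n$ lies above
$C$ and below $(Q\circ P)_n\setminus C$.
\end{enumerate}
This is trivial if $Q_n=\emptyset$. Otherwise let $Y=\bar P(s)$. Enlarge
$P\cup Y$ by inserting a copy of $\bbQ$ between any two adjacent points, before
any first point, after any last point, and in any empty grade. The result
$\Omega'$ is isomorphic to $\Omega$ as a graded order.
\begin{enumerate}
\item[$(*)_1$] If $x\in P$ is not fixed by $G_s$, then its $G_s$-orbit is
cofinal and coinitial in an open interval of $\Omega'$ with endpoints in $Y$.
\end{enumerate}
[Why? The orbit has no first or last element, since such an element would be
fixed. Let $K$ be its convex hull in $P$. The two initial segments which bound
$K$ are $G_s$-invariant, so they give points $y^-,y^+\in Y$. No $G_s$-fixed
point lies strictly between these, so the interval $(y^-,y^+)$ of $P\cup Y$ is
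$K$. As $K$ has no endpoints, nothing was inserted in this interval next to
$y^-$ or $y^+$.]
\begin{enumerate}
\item[$(*)_2$] If $h\in\Aut(\Omega')$ fixes $Y$ pointwise and $t(\bar x)\in C$,
then $t(h\bar x)$ is at most some member of $C$.
\end{enumerate}
[Why? The coordinates of $\bar x$ fixed by $G_s$ belong to $P(s)\subseteq Y$, so
$h$ fixes them. If these are all the coordinates, we are done. Otherwise let
$x_i$ be the first, in the priority of $t$, which $G_s$ does not fix. The point
$hx_i$ lies in the interval given by $(*)_1$. So for some $g\in G_s$, the point
$gx_i$ is further forward than $hx_i$. By \ref{lex} we get
$t(h\bar x)<t(g\bar x)\in C$.]

By $(*)_2$, the downward closure of $C$ in $Q(\Omega')_n$ is supported by $Y$.
Since $Y$ embeds in $\bar\ell$, this initial segment gives a point of
$\bar Q(Y)$. That point is as required in $(*)$.

For $z\in Z_n\setminus(Q\circ P)$ let $C_z=\{x\in(Q\circ P)_n:x<z\}$. It is
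supported by $\supp(z)$. Apply $(*)$ with $s=\supp(C_z)$, and let $f(C_z)$ be
the least suitable member of the finite set $\bar Q(\bar P(s))$. The map
$z\mapsto f(C_z)$ commutes with the action of $G$.

Let $Q'_n$ be the lexicographic product $\bar Q_n\times(\{*\}\cup Z_n)$, where
$*$ is a new, least, $G$-fixed point. Identify $x\in Q$ with $(x,*)$. Then $Q'$
is a pattern of finite type extending $Q$, and for every graded order $L$,
\[
Q'(L)_n=\bar Q(L)_n\times(\{*\}\cup Z(L)_n).
\]
By (b), each $z=t(\bar x)\in Z\setminus(Q\circ P)$ has a copy
$\hat z\in Z(P^{+\bar k})$, obtained by moving $\bar x$ into the copies of the
$\Omega_n$ in $P^{+\bar k}$. Send $z$ to $(f(C_z),\hat z)$, and send
$x\in Q\circ P$ to $(x,*)$.

This map commutes with $G$. By the choice of $f$ it preserves the order between
$z$ and members of $Q\circ P$. Let $z<z'$ both lie outside $Q\circ P$. If
$C_z=C_{z'}$, their images are compared by $\hat z<\hat z'$. If not, a member of
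$Q\circ P$ separates them. So the map is an embedding.
\end{proof}

\begin{conclusion}\label{comp}
If $R$ and $R'$ are rich, then so is $R\circ R'$.
\end{conclusion}

\begin{proof}
Let $X\subseteq X'$ be of finite type, with $X\subseteq R\circ R'$. Choose
$Q\subseteq R$ and $P\subseteq R'$ of finite type with $X\subseteq Q\circ P$.
Amalgamate $X'$ and $Q\circ P$ over $X$, getting $Z$. Apply \ref{factor} with a
large enough $\bar k$. Then embed $Q'$ into $R$ over $Q$, and $P^{+\bar k}$ into
$R'$ over $P$.
\end{proof}

\section{Absorbing systems}

\begin{definition}
1) A \emph{$\tau$-system} $\Phi$ is a functor from finite graded orders to
$\tau$-models, both taken with embeddings. We view it as a many-sorted model.
There is a sort $\Phi(\bar k)$ for each shape, carrying a copy of $\tau$. There
is also a function symbol, a \emph{connecting map}, for each embedding of shapes.

\noindent 2) For a graded order $L$, let $\Phi(L)$ be the direct limit of the
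models $\Phi(u)$ for finite $u\subseteq L$. Its elements have the form
$a(\bar u)$, with $a\in\Phi(\bar k)$ and $\bar u\in[L]^{\bar k}$.

\noindent 3) For a pattern $P$, let $\Phi\circ P$ be the system
$\bar k\mapsto\Phi(P(\bar k))$.
\end{definition}

We have $(\Phi\circ Q)\circ P=\Phi\circ(Q\circ P)$. An embedding $f:P\to P'$
induces an embedding $\Phi\circ P\to\Phi\circ P'$, also called $f$. The system
$\Phi\circ R$ is the directed union of the systems $\Phi\circ P$ for
$P\subseteq R$ of finite type.

\begin{definition}\label{formulas}
1) The \emph{$\tau$-formulas} are built from the atomic formulas of this
many-sorted vocabulary by $\neg$, $\wedge$, $\exists$ and the rule in part (2).
The \emph{free grades} of a formula are the grades in the shapes it mentions,
except those bound by that rule.

\noindent 2) Suppose that no free grade of $\varphi$ exceeds $n$, and that $n$
does not occur in the sort of any free variable of $\varphi$. Then
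$\sQ n\,\varphi$ is a formula, in which $n$ is bound. It holds iff
$\varphi[m/n]$ holds for infinitely many $m\ge n$. Here $\varphi[m/n]$ is
obtained by moving grade $n$ to grade $m$ in all shapes.

\noindent 3) More generally, an increasing map $\pi$ on the free grades gives a
\emph{renumbered} formula $\pi\varphi$. Bound grades are renamed when necessary,
so that they stay above the other free grades of their scope.

\noindent 4) A formula is \emph{closed} if it has no free variables and no free
grades.
\end{definition}

\begin{claim}\label{bf}
Let $\Psi$ be a system, let $P$ be of finite type, and let $f:P\to R$ and
$f':P\to R'$ be embeddings into rich patterns. For $\bar a$ in $\Psi\circ P$,
the tuples $f\bar a$ in $\Psi\circ R$ and $f'\bar a$ in $\Psi\circ R'$ satisfy
the same formulas.
\end{claim}

\begin{proof}
We use induction on formulas, and only $\exists$ needs comment. A witness in
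$\Psi\circ R$ lies in $\Psi\circ P_1$ for some $P_1$ of finite type with
$f[P]\subseteq P_1\subseteq R$. By richness, $f'f^{-1}$ extends to an embedding
of $P_1$ into $R'$, and this carries the witness over.
\end{proof}

If $P$ is of finite type, each sort of $\Phi\circ P$ is a sort of $\Phi$. The
maps induced by embeddings between such patterns are connecting maps of $\Phi$.
So the following translation makes sense.

\begin{definition}\label{abs}
1) For a formula $\varphi(\bar x)$ and a pattern $P$ of finite type we define
$\varphi^P(\bar x)$. A free variable of sort $\bar k$ now gets the sort
$P(\bar k)$.
\begin{enumerate}
\item[(a)] If $\varphi$ is atomic, $\varphi^P$ is the atomic formula saying that
$\varphi$ holds in $\Phi\circ P$.
\item[(b)] The translation commutes with $\neg$ and $\wedge$.
\item[(c)] If $y$ has sort $\bar k$, then $(\exists y\,\psi(\bar x,y))^P$ is
$\exists y\,\psi^{P^{+\bar k}}(\iota\bar x,y)$, where $\iota$ is the inclusion
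of $P$ in $P^{+\bar k}$.
\item[(d)] $(\sQ n\,\psi)^P$ is $\sQ n\,\psi^P$, after $n$ is renamed to lie
above the grades of $P$.
\end{enumerate}
2) A system is \emph{absorbing} if it satisfies all of the following, under all
assignments:
\begin{enumerate}
\item[(A1)] $\varphi^P(\bar x)\leftrightarrow\varphi^{P'}(f\bar x)$, where
$f:P\to P'$ is an embedding of patterns of finite type;
\item[(A2)] $\varphi\leftrightarrow\varphi^{\emptyset}$, where $\varphi$ is
closed.
\end{enumerate}
\end{definition}

By the remarks after \ref{plus}, the translation commutes with renumbering. In
particular, a renumbering of an instance of (A1) or (A2) is again an instance.

\begin{theorem}\label{absorb}
1) For every system $\Psi$, the system $\Psi\circ\Delta$ is absorbing.

\noindent 2) If $\Phi$ is absorbing and $R$ is rich, then $\Phi\circ R$ and
$\Phi$ satisfy the same closed formulas.
\end{theorem}

\begin{proof}
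Assume that either $\Phi=\Psi\circ\Delta$ or $\Phi$ is absorbing, and let $R$ be
rich. We prove:
\begin{enumerate}
\item[$\boxplus$] If $P$ is of finite type, $f:P\to R$ is an embedding and
$\bar a$ is in $\Phi\circ P$, then
$\Phi\circ R\models\varphi[f\bar a]$ iff $\Phi\models\varphi^P[\bar a]$.
\end{enumerate}
We use induction on the complexity of $\varphi$. The atomic and Boolean cases
are clear. The case of $\sQ$ holds because the translation commutes with
renumbering.

So let $\varphi=\exists y\,\psi$, with $y$ of sort $\bar k$. By richness we may
assume that $P\subseteq P^{+\bar k}\subseteq R$ and that $f$ is the inclusion.
The implication from right to left is the induction hypothesis. For the other,
let $\Phi\circ R\models\psi[\bar a,b]$.
\smallskip

\noindent\underline{Case 1}: $\Phi=\Psi\circ\Delta$.

Here $\Phi\circ R=\Psi\circ(\Delta\circ R)$, and $\Delta\circ R$ is rich by
\ref{comp}. Choose $Q\subseteq\Delta$ of finite type with $\bar a$ in
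$\Psi\circ(Q\circ P)$. Choose a finite $w\subseteq(\Delta\circ R)(\bar k)$ with
$b\in\Psi(w)$. Let $Z$ be the union of $Q\circ P$ and the orbits of the members
of $w$.

By \ref{factor} and the richness of $\Delta$, the pattern $Z$ embeds into
$\Delta\circ P^{+\bar k}$ over $Q\circ P$. Let $b'$ be the image of $b$, so
$b'$ is in $\Phi\circ P^{+\bar k}$. By \ref{bf} we have
$\Phi\circ R\models\psi[\bar a,b']$. Now use the induction hypothesis.
\smallskip

\noindent\underline{Case 2}: $\Phi$ is absorbing.

Choose $P_1$ of finite type with $P\subseteq P_1\subseteq R$ and $b$ in
$\Phi\circ P_1$. By induction, $\Phi\models\psi^{P_1}[\bar a,b]$. By (A1) for
$P_1\subseteq P_1^{+\bar k}$ we get $\Phi\models\varphi^{P_1}[\bar a]$. By (A1)
for $P\subseteq P_1$ we get $\Phi\models\varphi^P[\bar a]$.
\smallskip

So $\boxplus$ holds. Part (2) follows from $\boxplus$ for $P=\emptyset$ and from
(A2).

For part (1) take $R=\Delta$. To get (A1), embed $P'$ into $\Delta$ and apply
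$\boxplus$ to both sides. For closed $\varphi$, the statement $\boxplus$ says
that $\Phi\models\varphi^\emptyset$ iff
$\Psi\circ(\Delta\circ\Delta)\models\varphi$. By \ref{comp} and \ref{bf} this is
equivalent to $\Psi\circ\Delta\models\varphi$, which gives (A2).
\end{proof}

\section{The logic and its models}

\begin{definition}
1) A condition of the forcing $\bbP$ is a finite sequence
$p=\langle p_n:n<\ell g(p)\rangle$. Each $p_n$ is a family of pairwise disjoint
infinite subsets of $\lambda_n$, whose cardinalities are $<\lambda_n$ and
unbounded in $\lambda_n$.

\noindent 2) We write $q\le p$ when $\ell g(q)\ge\ell g(p)$ and, for
$n<\ell g(p)$, each member of $q_n$ is contained in a member of $p_n$.

\noindent 3) Let the grades of $\bar k$ be $<\ell g(p)$. Then $[p]^{\bar k}$ is
the set of pairs $(\bar H,\bar x)$ with $\bar H\in\prod_np_n$ and
$\bar x\in[\bar H]^{\bar k}$, where $\bar H$ is viewed as a graded order. For
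$q\le p$ there is a natural map $[q]^{\bar k}\to[p]^{\bar k}$. We use it to
restrict functions from $[p]^{\bar k}$ to $[q]^{\bar k}$.
\end{definition}

\begin{claim}\label{part}
Let $F:[p]^{\bar k}\to X$.

\noindent 1) If $|X|\le2^{\lambda_b}$, then for some $q\le p$, the restriction
of $F$ to $[q]^{\bar k}$ depends only on the parts of $\bar H$ and $\bar x$ of
grade $\le b$.

\noindent 2) If $X$ is countable, then $F$ is constant on $[q]^{\bar k}$ for
some $q\le p$.
\end{claim}

\begin{proof}
First consider one grade $n$. Colour the pairs $(H,\bar x)$, where $H\in p_n$
and $\bar x\in[H]^k$, with fewer than $\cf(\lambda_n)$ colours. Let
$\langle\nu_\xi:\xi<\cf(\lambda_n)\rangle$ be increasing and cofinal in
$\lambda_n$, with $\nu_0$ infinite and at least the number of colours. Choose
distinct $H_\xi\in p_n$ with $|H_\xi|>\beth_k(\nu_\xi)$. By \ref{facts}(1),
$H_\xi$ has a homogeneous subset of size $\nu_\xi$. One colour occurs for
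cofinally many $\xi$, so the colouring is constant on a refinement of $p_n$.

For (1), treat the grades $n>b$ from the top down. Colour the part of grade $n$
by the function it induces on the parts of lower grade. There are at most
$2^{\lambda_{n-1}}<\cf(\lambda_n)$ colours. For (2), use (1) with $b=0$ and then
treat grade $0$.
\end{proof}

Let $\bD\subseteq\bbP$ be generic over $V$. A statement holds \emph{on $\bD$} if
it holds throughout $[q]^{\bar k}$ for some $q\in\bD$. The conclusions of
\ref{part} hold on $\bD$, by density. Cardinalities are always computed in $V$.

We shall apply \S\S1--2 inside $V[\bD]$. This is legitimate because a pattern is
determined by its orbits and rules. There are no new patterns of finite type,
and $\Delta$ remains rich.

\begin{definition}
Let $M\in V$ be a $\tau$-model.

\noindent 1) $\Psi_M(\bar k)$ consists of the functions
$F:[p]^{\bar k}\to M$ with $F\in V$ and $p\in\bD$, modulo equality on $\bD$.
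Functions and relations are interpreted pointwise on $\bD$. The connecting maps
add dummy variables.

\noindent 2) $M^\dagger=\Psi_M\circ\Delta$.
\end{definition}

By \ref{part}(2) and the axiom of choice in $V$, \L o\'s's theorem holds for
each $\Psi_M(\bar k)$. Hence the connecting maps are elementary and $\Psi_M$ is a
system. The model $\Psi_M(L)$ is the generic ultrapower of $M$ iterated along
$L$. By \ref{absorb}(1), $M^\dagger$ is absorbing.

\begin{claim}\label{homog}
For closed $\varphi$, the truth value of $M^\dagger\models\varphi$ does not
depend on $\bD$.
\end{claim}

\begin{proof}
For each $n$ fix an increasing sequence of infinite cardinals of length
$\cf(\lambda_n)$, cofinal in $\lambda_n$. Any two conditions have extensions
$q,q'$ of equal length such that the order types of the members of $q_n$, and of
$q'_n$, list this sequence without repetition.

The increasing bijections between corresponding members give an isomorphism
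between the cones below $q$ and $q'$. Suppose $q\in\bD$. Every element of
$\Psi_M$ is represented on a condition below $q$, so the isomorphism carries
$\Psi_M$ to the system computed from the image of $\bD$. Hence $q$ and $q'$
cannot force opposite truth values.
\end{proof}

\begin{definition}
The $\tau$-sentences of $\bbL^\dagger_\kappa$ are the closed $\tau$-formulas of
\ref{formulas}. We let $M\models\varphi$ iff $\bbP$ forces
$M^\dagger\models\varphi$.
\end{definition}

This is a definition in $V$. It respects isomorphisms, reducts and renaming. By
\ref{homog}, $\neg$ and $\wedge$ have their usual meaning.

\begin{claim}\label{Q}
1) $\bbL^\dagger_\kappa$ extends $\bbL(Q_\kappa)$.

\noindent 2) Let $\Gamma$ be an interpretation given by formulas of
$\bbL(Q_\kappa)$, possibly using tuples and a quotient. For each sentence
$\varphi$ of $\bbL^\dagger_\kappa$ there is a sentence $\varphi^\Gamma$ such
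that $M\models\varphi^\Gamma$ iff $\Gamma(M)\models\varphi$, whenever
$\Gamma(M)$ is defined.
\end{claim}

\begin{proof}
1) For a formula $\alpha(\bar x)$ of $\bbL(Q_\kappa)$ and a shape $\bar k$, we
define $\alpha_{\bar k}(\bar x)$, with free variables of sort $\bar k$. Atomic
formulas, connectives and $\exists$ are read inside that sort.

For $n$ above the grades of $\bar k$, let $\bar k'$ and $\bar k''$ be obtained
by adding one point, respectively two points, of grade $n$. Let
$d:\bar k\to\bar k'$ be the inclusion, and let $d_0,d_1:\bar k'\to\bar k''$ be
the two embeddings over $\bar k$. Put
\[
(Q_\kappa y\,\alpha(\bar x,y))_{\bar k}\;=\;
\sQ n\,\exists y\,\bigl[\alpha_{\bar k'}(d\bar x,y)\wedge d_0y\ne d_1y\bigr].
\]

A tuple $\bar a$ in $M^\dagger(\bar k)$ lies in $\Psi_M(w)$ for some finite
$w\subseteq\Delta(\bar k)$. Let it be represented by $\bar F$ on $[p]^w$. We
prove by induction on $\alpha$:
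\begin{enumerate}
\item[$(*)$] $M^\dagger\models\alpha_{\bar k}[\bar a]$ iff
$M\models\alpha[\bar F(v)]$ holds on $\bD$.
\end{enumerate}
The first order steps are \L o\'s's theorem for $M$ expanded by predicates for
all formulas of $\bbL(Q_\kappa)$. For $Q_\kappa y\,\alpha$, let
$A(v)=\{c:M\models\alpha[\bar F(v),c]\}$. By \ref{part}(2) we can choose
$p\in\bD$ so that one of the following cases holds for all $v\in[p]^w$.
\smallskip

\noindent\underline{Case 1}: $|A(v)|\ge\kappa$.

Let $n$ be above the grades of $\bar k$ and of $w$. As $\Delta$ is rich, it
contains a copy of the pattern $\Omega_n$. So some $z\in\Delta(\bar k')$ of
grade $n$ has two different images in $\Delta(\bar k'')$. In $V$ choose
injections $j_v:\lambda_n\to A(v)$. Let $y\in\Psi_M(w\cup\{z\})$ be represented
by $(v,\gamma)\mapsto j_v(\gamma)$, where $\gamma$ is the coordinate belonging
to $z$. Then $\alpha_{\bar k'}(d\bar a,y)$ holds by induction, and
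$d_0y\ne d_1y$. So there is a witness for every large $n$.
\smallskip

\noindent\underline{Case 2}: $|A(v)|\le\lambda_b$, for a fixed $b$.

Let $n$ be above $b$ and above the grades of $\bar k$. Suppose that
$\alpha_{\bar k'}(d\bar a,y)$ holds. Represent $y$ by a function $Y$ in
$\Psi_M(w')$, where $w\subseteq w'\subseteq\Delta(\bar k')$. In $V$ choose
injections $j_v:A(v)\to\lambda_b$. By induction and \ref{part}(1), the value
$j_v(Y)$ is defined on $\bD$ and depends there only on grades $\le b$.

Hence $y\in\Psi_M(w\cup w'')$, where $w''$ is the set of members of $w'$ of
grade $\le b$. These are supported in grades $\le b$, so they belong to
$\Delta(\bar k)$. Thus $y$ comes from the sort $\bar k$, and $d_0y=d_1y$. So
there is no witness for any large $n$.
\smallskip

This proves $(*)$. For a sentence $\alpha$, the closed formula
$\alpha_{\bar0}$ is therefore equivalent to $\alpha$.

\noindent 2) A function into $\Gamma(M)$ lifts to a tuple of functions into $M$.
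So by $(*)$, the sort $\bar k$ of $\Gamma(M)^\dagger$ is interpreted in the sort
$\bar k$ of $M^\dagger$ by the formulas $\alpha_{\bar k}$, for $\alpha$ in
$\Gamma$. The connecting maps act coordinatewise. Substitute these definitions
in $\varphi$, after unnesting its terms. This respects $\sQ$, since
$\alpha_{\bar k}$ commutes with renumbering.
\end{proof}

Using \ref{facts}(2), fix a graded order $I$ in which $I_n$ is a
$\lambda_n^+$-saturated dense order without endpoints, of cardinality
$2^{\lambda_n}$.

\begin{theorem}\label{real}
Let $\Phi\in V$ be a countable absorbing $\tau$-system, and let $N=\Phi(I)$.
Then $\|N\|\le\kappa$, and for every closed $\varphi$ we have $N\models\varphi$
iff $\Phi\models\varphi$.
\end{theorem}

\begin{proof}
The bound on $\|N\|$ is clear. Work in $V[\bD]$. For a graded order $L$, let
$\Psi_I(L)$ be the graded order $\langle\Psi_{I_n}(L):n<\omega\rangle$. Let
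$R=\Psi_I(\Omega)$, with the induced action of $G$. By \ref{part}(1), each
member of $R_n$ is supported in grades $\le n$. So $R$ is a pattern.
\begin{enumerate}
\item[$(*)_1$] $R(s)=\Psi_I(s)$ for finite $s\subseteq\Omega$.
\end{enumerate}
[Why? One inclusion is clear. Let $x\in R$ be supported by $s$, and represent it
by a function $u$ in $\Psi_I(s')$, where $s'\supseteq s$. Then $x$ equals its
copy at $gs'$, for every $g\in G_s$. The pairs $(s',gs')$ have finitely many
order types. So there is one $q\in\bD$ on which
$u(\bar H,\bar x)=u(\bar H,\bar x')$ whenever $\bar x$ and $\bar x'$ agree in
the coordinates belonging to $s$. Hence $x\in\Psi_I(s)$.]
\begin{enumerate}
\item[$(*)_2$] $R$ is rich.
\end{enumerate}
[Why? Let $P\subseteq P'$ be of finite type and let $f:P\to R$ be an embedding.
By $(*)_1$, the restriction of $f$ to an orbit $t$ is given by a function $u_t$
representing an element of $\Psi_I(\bar k_t)$. There are finitely many rules. So
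there is $p\in\bD$, of length above all grades of $P'$, such that for every
$\bar H\in\prod_np_n$ the map $t(\bar x)\mapsto u_t(\bar H,\bar x)$ embeds
$P(\bar H)$ into $I$.

The $n$-th order of $P'(\bar H)$ has cardinality $\le\lambda_n$. So in $V$ we
can extend each of these embeddings to $P'(\bar H)$. This defines functions
$u_t$ on $[p]^{\bar k_t}$ for the remaining orbits $t$ of $P'$. They obey the
rules of $P'$ pointwise, and so give an embedding of $P'$ into $R$ extending
$f$.]
\begin{enumerate}
\item[$(*)_3$] $\Psi_N\cong\Phi\circ R$.
\end{enumerate}
[Why? By $(*)_1$, an element of $(\Phi\circ R)(\bar k)$ has the form
$a(\bar u)$, with $a\in\Phi(\bar\ell)$ and
$\bar u\in[\Psi_I(\bar k)]^{\bar\ell}$. Choose functions representing $\bar u$.
On $\bD$ their values $\bar u(v)$ form a member of $[I]^{\bar\ell}$. Send
$a(\bar u)$ to the class of $v\mapsto a(\bar u(v))$.

Finitely many elements can be written with a common $\bar u$. So this map is a
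well defined embedding, and it commutes with the connecting maps. To see that it
is onto, write a given $F:[p]^{\bar k}\to N$ as $F(v)=a_v(\bar u(v))$. As $\Phi$
is countable in $V$, the element $a_v$ is constant on $\bD$ by \ref{part}(2).]

Therefore
\[
N^\dagger=\Psi_N\circ\Delta\cong\Phi\circ(R\circ\Delta),
\]
and $R\circ\Delta$ is rich by \ref{comp}. Satisfaction in $\Phi$ is absolute, so
$\Phi$ is absorbing in $V[\bD]$. Now apply \ref{absorb}(2).
\end{proof}

\section{Compactness and interpolation}

\begin{theorem}\label{joint}
Assume:
\begin{enumerate}
\item[(a)] $\tau_1,\tau_2$ are countable vocabularies and
$\tau_0=\tau_1\cap\tau_2$;
\item[(b)] $T_\ell$ is a set of $\tau_\ell$-sentences of $\bbL^\dagger_\kappa$,
for $\ell=1,2$;
\item[(c)] there is no $\tau_0$-sentence $\chi$ such that a finite part of $T_1$
implies $\chi$ and a finite part of $T_2$ implies $\neg\chi$.
\end{enumerate}
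Then $T_1\cup T_2$ has a model of cardinality $\le\kappa$.
\end{theorem}

\begin{proof}
We build a countable system, opening one grade at a time.

A \emph{state} is a quadruple $(m,X,\Sigma_1,\Sigma_2)$. Here $m<\omega$, and
$X$ is a finite set of variables whose sorts use only grades $<m$. A formula is
\emph{within} the state if its free variables are in $X$ and its free grades are
$<m$. Each $\Sigma_\ell$ is a finite set of $\tau_\ell$-formulas within the
state.

For $\chi$ within the state, write $\Sigma_\ell\vdash\chi$ if some finite
$T\subseteq T_\ell$ has the following property. For every model $M$ of $T$ and
every increasing $\pi:m\to\omega$, it is forced that each assignment in
$M^\dagger$ satisfying $\pi\Sigma_\ell$ satisfies $\pi\chi$.

A $\tau_0$-formula $\chi$ within the state \emph{separates} it if
$\Sigma_1\vdash\chi$ and $\Sigma_2\vdash\neg\chi$. A state is \emph{good} if
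nothing separates it. By (c), the state $(0,\emptyset,\emptyset,\emptyset)$ is
good.

The following three steps lead from a good state to a good state. We state them
for side 1; they are symmetric.
\begin{enumerate}
\item[$(*)_1$] Given a $\tau_1$-formula $\varphi$ within the state, add a
suitable one of $\varphi,\neg\varphi$ to $\Sigma_1$.
\end{enumerate}
[Why? If $\chi$ and $\chi'$ separate the two resulting states, then
$\chi\vee\chi'$ separates the given one.]
\begin{enumerate}
\item[$(*)_2$] Given $\exists y\,\varphi(y)\in\Sigma_1$, add a new variable $y'$
to $X$ and add $\varphi(y')$ to $\Sigma_1$.
\end{enumerate}
[Why? If $\chi$ separates the new state, then $\exists y'\chi$ separates the old
one.]
\begin{enumerate}
\item[$(*)_3$] Given $\sQ n\,\varphi\in\Sigma_1$, replace $m$ by $m+1$ and add
$\varphi[m/n]$ to $\Sigma_1$. Also, for $\ell=1,2$ and for every formula
$\neg\sQ n'\psi$ in $\Sigma_\ell$, add $\neg\psi[m/n']$ to $\Sigma_\ell$.
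\end{enumerate}
[Why? Suppose that $\chi$ separates the new state. The grade $m$ occurs in no
sort of a variable in $X$, so $\sQ m\,\chi$ is a $\tau_0$-formula within the old
state. Fix an increasing $\pi:m\to\omega$, and consider its extensions to $m+1$.
Under an assignment satisfying the old $\pi\Sigma_1$, the formulas added on side
1 hold for infinitely many values of $\pi(m)$. Under an assignment satisfying
the old $\pi\Sigma_2$, the formulas added on side 2 hold for all but finitely
many values. So $\sQ m\,\chi$ separates the old state.]

There are countably many formulas. Carry out $\omega$ steps, so that:
\begin{enumerate}
\item[$\bullet$] every formula which comes to lie within a state is decided;
\item[$\bullet$] every existential formula which is added gets a witness;
\item[$\bullet$] $(*)_3$ is applied infinitely often to every formula
$\sQ n\,\varphi$ which is added.
\end{enumerate}
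Let $\Sigma^*_\ell$ be the union of the sets $\Sigma_\ell$. By goodness,
$\Sigma^*_\ell$ is closed under $\vdash$ and contains no formula together with
its negation. Also $\Sigma^*_1$ and $\Sigma^*_2$ contain the same
$\tau_0$-formulas. The valid formula $\sQ0\,\exists y(y=y)$, with $y$ of sort
$\bar0$, is added at some step. So every grade is eventually opened.

Let $\Phi$ be the usual Henkin model. Its elements are the variables used,
modulo the equations in $\Sigma^*_1$. The symbols of $\tau_\ell$ and the
connecting maps are interpreted according to $\Sigma^*_\ell$.
\begin{enumerate}
\item[$(*)_4$] A $\tau_\ell$-formula in these variables holds in $\Phi$ iff it
belongs to $\Sigma^*_\ell$.
\end{enumerate}
[Why? We use induction, and only $\sQ$ is not standard. If
$\sQ n\,\varphi\in\Sigma^*_\ell$, then $\varphi[m/n]\in\Sigma^*_\ell$ for
infinitely many $m$. If $\neg\sQ n\,\varphi\in\Sigma^*_\ell$, then
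$\neg\varphi[m/n]\in\Sigma^*_\ell$ for every grade $m$ opened after this formula
was added, hence for all but finitely many $m$.]

Consider the instances of (A1) and (A2) for $\tau_\ell$, and the formulas saying
that the connecting maps are $\tau_\ell$-embeddings and compose correctly. All
their renumberings hold in every $M^\dagger$. So their universal closures belong
to $\Sigma^*_\ell$, as do the members of $T_\ell$.

Hence $\Phi$ is a countable $(\tau_1\cup\tau_2)$-system, and
$\Phi\restriction\tau_\ell$ is absorbing and satisfies $T_\ell$. Let
$N=\Phi(I)$. Then $N\restriction\tau_\ell=(\Phi\restriction\tau_\ell)(I)$. By
\ref{real}, applied to each of the two reducts, $N$ is a model of
$T_1\cup T_2$ of cardinality $\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clauses (a) and (b) hold by \ref{formulas}, \ref{homog} and \ref{Q}.
Relativization and the replacement of functions by their graphs are special
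cases of \ref{Q}(2).

For clause (c), let $T$ be countable and finitely satisfiable. Apply
\ref{joint} with $T_1=T_2=T$.

For clause (d), let $\varphi_1\models\varphi_2$. We may assume that the two
vocabularies are finite. Apply \ref{joint} with $T_1=\{\varphi_1\}$ and
$T_2=\{\neg\varphi_2\}$. Its conclusion fails, so its assumption (c) fails. The
sentence $\chi$ so obtained is an interpolant.
\end{proof}

\begin{conclusion}
Robinson's lemma holds in $\bbL^\dagger_\kappa$ for countable vocabularies. That
is, suppose $M_\ell$ is a $\tau_\ell$-model for $\ell=1,2$, and the reducts of
$M_1,M_2$ to $\tau_1\cap\tau_2$ satisfy the same sentences. Then the theories of
$M_1$ and $M_2$ have a common model.
\end{conclusion}

\begin{proof}
The two theories satisfy the assumptions of \ref{joint}.
\end{proof}

\begin{discussion}
Question \ref{open}(1) would have a positive answer if statement $(*)$ in the
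proof of \ref{Q} extended from $\bbL(Q_\kappa)$ to all of
$\bbL^\dagger_\kappa$. That would be a \L o\'s theorem for the logic with
respect to its own tower. The obstacle is that witnesses for different values
$\bar F(v)$ may live on different conditions, and $\bbP$ need not supply one
condition serving all of them. For $Q_\kappa$ the witnesses need no shrinking of
conditions, so the problem does not arise there.
\end{discussion}

\end{document}
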